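\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb,esint}
\usepackage{amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[A single disk achieves the width]{The Width of a Strictly Convex Domain is Achieved by a Single Free Boundary Disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Laurain and Petrides proved that the width of a class of sweepouts by disks is the total area of finitely many free boundary minimal disks and minimal spheres. We show that the sweepouts can be chosen so that every min-max limit has total Morse index at most the number of parameters. In a strictly convex domain of $\R^p$, for every $p\geq 3$, we deduce that min-max sequences converge strongly, after reparametrization, to a single disk. The proof uses the lower bound $\lfloor p/2\rfloor$ for the index of a free boundary minimal disk in such a domain, which we establish and show to be optimal in every dimension.
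\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The min-max method produces minimal surfaces that minimization cannot reach. For disks whose boundary is free to slide on a support, it was introduced by Struwe \cite{St} in $\R^3$ and carried to arbitrary codimension by Fraser \cite{F00}. Embedded disks in dimension three have their own theory, see \cite{GJ,SSWZ}. Building on the harmonic replacement of Colding--Minicozzi \cite{CM}, Laurain--Petrides \cite{LP} and Lin--Sun--Zhou \cite{LSZ} proved that the min-max value itself is attained. It is attained, however, by a finite family of disks and spheres, and the construction does not say how many there are. The aim of this paper is to control this family, and to show that in a strictly convex domain it has only one member.\\

Let $N$ be a closed Riemannian manifold, isometrically embedded in some $\R^L$, and let $M\subset N$ be a closed connected submanifold. We set
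$$\A=\{u\in W^{1,2}(\D,N)\cap\mathcal C^0(\overline\D,N)\;;\;u(\partial\D)\subset M\},\qquad \|u\|_\A=\|u\|_{L^\infty}+\|\nabla u\|_{L^2},$$
and $E(u)=\frac12\int_\D|\nabla u|^2\geq\Area(u)$. For $k\geq2$, a \emph{sweepout} is a continuous map $\sigma:\mathbb B^{k-2}\to\A$ whose slices over $\partial\mathbb B^{k-2}$ are constant maps. A base point may be fixed as in \cite{LP}, since our deformations never move these slices. The \emph{width} of a homotopy class $\omega$ of sweepouts is
$$W=W(N,M,\omega)=\inf_{\sigma\in\omega}\max_{t}\Area(\sigma_t).$$
A sequence $\sigma^n\in\omega$ is \emph{minimizing} if $\max_tE(\sigma^n_t)\to W$. A \emph{min-max sequence} is then a sequence of slices $u_n=\sigma^n_{t_n}$ with $\Area(u_n)\to W$.

Minimal disks and spheres are always nonconstant and may be branched. The \emph{index} $\Ind(\theta)$ of such a surface is the largest dimension of a space of smooth vector fields along $\theta$, tangent to $M$ on the boundary, on which the second variation $Q_\theta$ of the energy is negative definite. Our first result strengthens the main theorem of \cite{LP} under the same hypotheses.

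\begin{theo}\label{main}
Let $\omega$ be a homotopy class of sweepouts with $W>0$. There is a minimizing sequence in $\omega$ such that every min-max sequence has a subsequence which $W^{1,2}$-bubble converges to a family $\theta_1,\dots,\theta_r$ of free boundary minimal disks and minimal spheres with
$$\sum_{a=1}^r\Area(\theta_a)=W\qquad\text{and}\qquad\sum_{a=1}^r\Ind(\theta_a)\leq k-2 .$$
\end{theo}

Laurain and Petrides asked whether the width can be achieved by a single surface. They expected an index bound of this kind to give one disk for convex domains of $\R^3$, and a bound on the number of disks in $\R^p$. We obtain one disk in every dimension.

\begin{defi}
A smooth bounded domain $\Omega\subset\R^p$ is \emph{strictly convex} if the principal curvatures of $\partial\Omega$ are positive, and \emph{two-convex} if the sum of any two of them is positive.
\end{defi}

Sweepouts and widths of a domain are defined as above, with $(\overline\Omega,\partial\Omega)$ in place of $(N,M)$. If $\Omega$ is convex, the first nontrivial classes occur for $k=p$, where $\pi_p(\overline\Omega,\partial\Omega)\cong\mathbb Z$.

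\begin{theo}\label{single}
Let $\Omega\subset\R^p$, $p\geq3$, be strictly convex, and let $\omega$ be a class of sweepouts with $k=p$ and $W>0$. There is a minimizing sequence in $\omega$ with the following property. For every min-max sequence $u_n$, up to a subsequence, there are conformal automorphisms $\phi^n$ of $\D$ and one free boundary minimal disk $\theta:\overline\D\to\overline\Omega$ such that $u_n\circ\phi^n\to\theta$ strongly in $W^{1,2}(\D)$. Moreover
$$\Area(\theta)=W\qquad\text{and}\qquad\lfloor p/2\rfloor\leq\Ind(\theta)\leq p-2 .$$
\end{theo}

The reason is that any two disks have total index larger than $p-2$. This is part of the next theorem.

\begin{theo}\label{index}
Let $u:\overline\D\to\overline\Omega\subset\R^p$ be a free boundary minimal disk, $p\geq 3$.
\begin{enumerate}
\item[(i)] If $\Omega$ is strictly convex, then $\Ind(u)\geq\lfloor p/2\rfloor$.
\item[(ii)] If $\Omega$ is two-convex and $p\geq4$, then $\Ind(u)\geq\lfloor (p-1)/2\rfloor$.
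\end{enumerate}
For every $p\geq3$, there are a strictly convex domain and a disk for which (i) is an equality.
\end{theo}

A flat disk in a ball has index $p-2$, and one could hope that the codimension is a lower bound in every convex domain. The last statement shows that this fails for all $p\geq5$. The number $\Ind(u)$ is here also the index for the area, see Lemma \ref{areaenergy}.

\begin{cor}\label{twoconvex}
Let $\Omega\subset\R^p$, $p\geq4$, be two-convex, and let $\omega$ be a class of sweepouts with $k\leq p$ and $W>0$. Then $W$ is the total area of at most two free boundary minimal disks in $\overline\Omega$. It is the area of a single one if $p$ is odd or $k<p$.
\end{cor}

I do not know whether two disks can be needed in a two-convex domain when $k=p$ is even. Convex domains whose principal curvatures may vanish are not treated.\\

Let us compare these results with earlier ones. Fraser \cite{F00} obtained a disk or a sphere of index at most $k-2$, without the energy identity. For one-parameter sweepouts by spheres, Sun \cite{Sun} proved that the width is achieved with total index at most one when the metric is generic. Recently Gao and Zhu \cite{GZ} treated disks with prescribed mean curvature and contact angle, which include minimal disks. For the smallest $k\geq3$ with $\pi_k(N,M)\neq0$, they construct a configuration of total index at most $k-2$, with an energy identity, as a limit of critical points of perturbed functionals. So the existence of one such configuration is not new for that $k$. Theorem \ref{main} holds for every class and every metric, and it controls all the min-max sequences of a minimizing sequence for the energy itself.

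Lower bounds on the index of disks in convex and two-convex domains are due to Fraser \cite{F00,F02,F07}, by the method of holomorphic variations of Micallef \cite{Mi} and Micallef--Moore \cite{MM}. In a strictly convex domain this method gives $2\Ind(u)\geq p-2$. That is (i) when $p$ is odd, but it leaves room for two disks when $p$ is even. Theorem \ref{index} gains one negative direction, which matters for even $p$ in (i) and for odd $p$ in (ii), and it shows that (i) cannot be improved.\\

Organization of the paper: Section 2 recalls the theorem of Laurain--Petrides and outlines the argument. Theorem \ref{main} is proved in Section 3. Section 4 contains the lower bounds of Theorem \ref{index}, and Section 5 the examples of equality. Theorem \ref{single} and Corollary \ref{twoconvex} are proved in Section 6. Two auxiliary constructions are left to the appendix.

\section{Bubble convergence and sketch of the proof}

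Let $\theta_a:\Sigma_a\to N$, $1\leq a\leq r$, be free boundary minimal disks ($\Sigma_a=\overline\D$) or minimal spheres ($\Sigma_a=\C\cup\{\infty\}$). They are smooth up to the boundary, see \cite[Proposition A.1]{LP}. A sequence $u_n\in\A$ \emph{bubble converges} to this family if there are finite sets $S_a\subset\Sigma_a$ and M\"obius transformations $\phi^n_a$, preserving $\D$ when $\theta_a$ is a disk, such that for all compact domains $K_a\subset\Sigma_a\setminus S_a$:
\begin{itemize}
\item[(B1)] for $n$ large, the sets $\phi^n_a(K_a)$ are pairwise disjoint, and those which come from spheres lie in $\D$;
\item[(B2)] $u_n\circ\phi^n_a\to\theta_a$ in $W^{1,2}(K_a)$;
\item[(B3)] $E(u_n)\to\sum_aE(\theta_a)$.
\end{itemize}
Up to a subsequence, this is the convergence of \cite[Theorem 2.1]{LP}, the weak limit being counted among the $\theta_a$ when it is not constant. Indeed, the separation of centers and scales given there means that $(\phi^n_b)^{-1}\circ\phi^n_a$ leaves every compact subset of the M\"obius group if $a\neq b$. Along a subsequence it converges to a constant away from one point, and (B1) follows once this point is added to $S_a$ and the constant to $S_b$.

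Since $\|\cdot\|_\A$ is conformally invariant, two sequences whose distance tends to zero have the same bubble limits. Our starting point is the following result.

\begin{theo}[Laurain--Petrides {\cite[Theorem 2.1 and Section 6]{LP}}]\label{LP}
If $W>0$, there are $\sigma^n\in\omega$ with $\max_tE(\sigma^n_t)\to W$ such that every min-max sequence has a subsequence which bubble converges to free boundary minimal disks and minimal spheres of total area $W$.
\end{theo}

\textit{STEP 1: Removing the unstable slices.} A slice close to a family of total index at least $k-1$ has $k-1$ directions in which the energy is uniformly concave. As there are only $k-2$ parameters, a descending direction can be chosen continuously. Such deformations go back to Lazer--Solimini \cite{LS}, and were used for minimal surfaces by Marques--Neves \cite{MN} and Sun \cite{Sun}. Like Fang--Ghoussoub \cite{FG}, we patch them by a covering of bounded multiplicity. The covering is taken in the parameter ball, so that we never have to count the limit families. This is why no genericity is needed.

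\medskip

\textit{STEP 2: Two inequalities for the index.} Let $I$ be the index of a disk in a strictly convex domain, and $I_0$ its index with fixed boundary. The real and imaginary parts of holomorphic normal fields give $I+I_0\geq p-2$. Translations give $I\geq I_0+1$. Hence $2I\geq p-1$, and two disks cannot appear in Theorem \ref{main} when $k=p$.

\medskip

\textit{STEP 3: Optimality.} We perturb the $l$-fold cover of a flat disk into $\R^{2l+1}$. The perturbation must put the boundary curve in convex position, and it must make $l-1$ of the null directions of the cover positive. Both requirements reduce to explicit computations with Fourier series.

\section{Deformation of sweepouts and proof of Theorem \ref{main}}

In this section $d=k-2$ and $W>0$.

\begin{defi}\label{defunst}
Let $0<\eps<1$. A map $u\in\A$ is \emph{$\eps$-unstable} if there are continuous maps $\Psi:\A\times\R^{d+1}\to\A$ and $\ell:\A\to\R^{d+1}$ such that
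\begin{equation}\label{unst}
\|\Psi(v,s)-v\|_\A\leq|s|\qquad\text{and}\qquad E(\Psi(v,s))\leq E(v)+\ell(v)\cdot s-\eps|s|^2
\end{equation}
whenever $\|v-u\|_\A\leq\eps$ and $|s|\leq\eps$.
\end{defi}

If $u$ is $\eps$-unstable, any map within distance $\eps/2$ of $u$ is $\eps'$-unstable for all $\eps'\leq\eps/2$.

\begin{prop}\label{propunst}
Assume that $u_n$ bubble converges to $\theta_1,\dots,\theta_r$ and that $\sum_a\Ind(\theta_a)\geq d+1$. There is $\eps>0$ such that $u_n$ is $\eps$-unstable for all large $n$.
\end{prop}

{\it Proof of Proposition \ref{propunst}:}\\

Choose spaces $\mathcal X_a$ of admissible fields along $\theta_a$, of total dimension $d+1$, such that $Q_{\theta_a}$ is negative definite on $\mathcal X_a$. The form $Q_{\theta_a}$ is continuous on $W^{1,2}$. After multiplying by a logarithmic cut-off function, we may thus assume that the fields of $\mathcal X_a$ are supported in the relative interior of a compact domain $K_a\subset\Sigma_a\setminus S_a$. We identify $\bigoplus_a\mathcal X_a$ with $\R^{d+1}$, and write $X^s_a$ for the component of $s$ in $\mathcal X_a$.

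\medskip

\textit{STEP 1: Extension of the variations.} Let $Z_1,\dots,Z_L$ be the projections on $TN$ of the coordinate vectors of $\R^L$. Let $Z_1',\dots,Z_L'$ be vector fields on $N$ which, along $M$, are their projections on $TM$. For an admissible field $X=(X^j)$ along $\theta_a$, set $X'=\sum_jX^jZ'_j(\theta_a)$ and
$$Y_X(x,y)=\sum_jX^j(x)Z'_j(y)+\sum_j(X-X')^j(x)Z_j(y),\qquad x\in\Sigma_a,\ y\in N.$$
Then $Y_X(x,\theta_a(x))=X(x)$, and $Y_X(x,\cdot)=0$ wherever $X(x)=0$. For $x\in\partial\Sigma_a$ we have $X'(x)=X(x)$, so that $Y_X(x,\cdot)$ is tangent to $M$.

Let $F_a(s,x,\cdot):N\to N$ be the time one flow of $Y_{X^s_a}(x,\cdot)$. The map $F_a$ is smooth, and $F_a(s,x,M)\subset M$ for $x\in\partial\Sigma_a$. For $|s|\leq1$,
\begin{equation}\label{estF}
|F_a(s,x,y)-y|+|D_xF_a|+|D_yF_a-\mathrm{Id}|\leq C|s| .
\end{equation}

\textit{STEP 2: Uniform concavity.} For $w\in W^{1,2}(K_a,N)$, let
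$$G_a(s,w)=\frac12\int_{K_a}\big|\nabla\big[F_a(s,x,w(x))\big]\big|^2-|\nabla w|^2 .$$
The integrand is a polynomial of degree two in $\nabla w$, with coefficients smooth in $(s,x,w)$. By dominated convergence, $D_sG_a$ and $D^2_sG_a$ are continuous in $(s,w)$ for the $W^{1,2}$ topology on $w$. No uniform convergence is needed here.

Since $\theta_a$ is a critical point, $D_s^2G_a(0,\theta_a)$ is the form $s\mapsto Q_{\theta_a}(X_a^s)$. The sum of these forms is negative definite. By continuity and Taylor's formula, there are $c,\delta>0$ such that
\begin{equation}\label{concave}
\sum_aG_a(s,w_a)\leq\sum_aD_sG_a(0,w_a)\cdot s-c|s|^2
\end{equation}
whenever $|s|\leq\delta$ and $\|w_a-\theta_a\|_{W^{1,2}(K_a)}\leq\delta$ for all $a$.

\medskip

\textit{STEP 3: Transport to $u_n$.} For $n$ large, (B1) allows us to define
$$\Psi_n(v,s)(\phi^n_a(x))=F_a\big(s,x,v(\phi_a^n(x))\big)\quad\text{for }x\in K_a,$$
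and $\Psi_n(v,s)=v$ outside the sets $\phi^n_a(K_a)$. This is a continuous map from $\A\times\R^{d+1}$ to $\A$. By conformal invariance,
$$E(\Psi_n(v,s))-E(v)=\sum_aG_a(s,v\circ\phi^n_a).$$
We also have $\|(v-u_n)\circ\phi^n_a\|_{W^{1,2}(K_a)}\leq C\|v-u_n\|_\A$ with $C$ independent of $n$. By (B2), there is thus $\delta'>0$ such that \eqref{concave} applies to $w_a=v\circ\phi_a^n$ for $n$ large and $\|v-u_n\|_\A\leq\delta'$. For such $v$, the energy is bounded by (B3), and \eqref{estF} gives $\|\Psi_n(v,s)-v\|_\A\leq C'|s|$, with $C'\geq1$ independent of $n$. The map $(v,s)\mapsto\Psi_n(v,s/C')$ satisfies \eqref{unst} for some $\eps$ independent of $n$.

\hfill$\diamondsuit$

\begin{prop}\label{deform}
Let $\sigma$ be a sweepout, $0<\eps<1$, $\eta>0$ and $m=2^d$. There is a sweepout $\sigma'$ homotopic to $\sigma$ such that, for all $t$,
\begin{equation}\label{def1}
\|\sigma'_t-\sigma_t\|_\A\leq\eps,\qquad E(\sigma'_t)\leq E(\sigma_t)+\eta-\frac\eps m\|\sigma'_t-\sigma_t\|_\A^2 .
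\end{equation}
If moreover $\sigma_t$ is $\eps$-unstable and $E(\sigma_t)\geq W/2$, then
\begin{equation}\label{def2}
E(\sigma'_t)\leq E(\sigma_t)+\eta-\frac{\eps^3}{4m^2}.
\end{equation}
\end{prop}

{\it Proof of Proposition \ref{deform}:}\\

Let $Z$ be the set of parameters $t$ such that $\sigma_t$ is $\eps$-unstable and $E(\sigma_t)\geq W/2$. It lies at positive distance from $\partial\mathbb B^d$. Let $C_1,\dots,C_q$ be the closed cubes of a fine grid which meet $Z$, and let $C_i^*$ be the concentric open cubes of double size. Each point lies in at most $m$ of the $C_i^*$.

Pick $t_i\in C_i\cap Z$, and let $\Psi_i,\ell_i$ be given by Definition \ref{defunst} for $\sigma_{t_i}$. We take the grid so fine that $\overline{C_i^*}$ lies in the interior of $\mathbb B^d$ and that $\|\sigma_t-\sigma_{t_i}\|_\A\leq\eps/2$ on $\overline{C_i^*}$. Let $\chi_i$ be continuous with values in $[0,1]$, equal to $1$ on $C_i$ and to $0$ outside $C_i^*$. Set $\rho=\eps/(2m)$.

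We construct sweepouts $\sigma^0=\sigma,\sigma^1,\dots,\sigma^q$ such that
\begin{equation}\label{induc}
\|\sigma^i_t-\sigma_t\|_\A\leq\rho\sum_{j\leq i}\chi_j(t)\leq\frac\eps2 .
\end{equation}
Assume that $\sigma^{i-1}$ is constructed. The map $t\mapsto\ell_i(\sigma^{i-1}_t)$ goes from a cube of dimension $d$ to $\R^{d+1}$. It is therefore within $\eta/m$ of a continuous map $g$ which does not vanish: take a smooth approximation, whose image has measure zero, and translate it slightly. The unit vector $e=-g/|g|$ satisfies $\ell_i(\sigma^{i-1}_t)\cdot e(t)\leq\eta/m$. We set
$$\sigma^i_t=\Psi_i\big(\sigma^{i-1}_t,\rho\chi_i(t)e(t)\big)\quad\text{on }\overline{C_i^*},$$
and $\sigma^i_t=\sigma_t^{i-1}$ elsewhere.

By \eqref{induc}, $\|\sigma^{i-1}_t-\sigma_{t_i}\|_\A\leq\eps$ on $\overline{C_i^*}$, so that \eqref{unst} applies. It shows that $\sigma^i$ is continuous and satisfies \eqref{induc}. Scaling $\rho$ to zero gives a homotopy from $\sigma^i$ to $\sigma^{i-1}$. On $C^*_i$ we also get
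$$E(\sigma^i_t)\leq E(\sigma^{i-1}_t)+\eta/m-\eps\rho^2\chi_i(t)^2 .$$
Hence $\sigma'=\sigma^q$ satisfies $E(\sigma'_t)\leq E(\sigma_t)+\eta-\eps\rho^2\sum_i\chi_i(t)^2$. If $t\in Z$, one of the $\chi_i(t)$ equals $1$, which gives \eqref{def2}. Finally \eqref{def1} follows from \eqref{induc} and $(\sum\chi_i)^2\leq m\sum\chi_i^2$.

\hfill$\diamondsuit$

\medskip

{\it Proof of Theorem \ref{main}:}\\

Let $\sigma^{n,0}=\sigma^n$ be given by Theorem \ref{LP}. For $j=1,\dots,n$, let $\sigma^{n,j}$ be obtained from $\sigma^{n,j-1}$ by Proposition \ref{deform} with $\eps=2^{-j}$ and $\eta=n^{-2}$. The energy of each slice increases by at most $1/n$ in total, so that $\tilde\sigma^n=\sigma^{n,n}$ is a minimizing sequence in $\omega$.

Let $\tilde\sigma^n_{t_n}$ be a min-max sequence, and write $u_{n,j}=\sigma^{n,j}_{t_n}$. For each fixed $j$,
$$W-o(1)\leq E(u_{n,n})\leq E(u_{n,j})+\tfrac1n\leq E(u_{n,0})+\tfrac2n\leq W+o(1),$$
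hence
\begin{equation}\label{alltoW}
E(u_{n,j})\to W .
\end{equation}
By \eqref{def1}, the distance $\|u_{n,j}-u_{n,j-1}\|_\A$ tends to zero for each $j$, and it is bounded by $2^{-j}$. By dominated convergence,
\begin{equation}\label{close}
\sum_{j=1}^n\|u_{n,j}-u_{n,j-1}\|_\A\to0 .
\end{equation}
The area is Lipschitz for $\|\cdot\|_\A$ on sets of bounded energy, so that $\Area(u_{n,0})\to W$. By Theorem \ref{LP}, a subsequence of $u_{n,0}$ bubble converges to $\theta_1,\dots,\theta_r$, of total area $W$. By \eqref{close}, so does $u_{n,n}=\tilde\sigma^n_{t_n}$.

Suppose that $\sum\Ind(\theta_a)\geq d+1$. By Proposition \ref{propunst}, $u_{n,0}$ is $\eps$-unstable for some $\eps>0$ and all large $n$. Fix $j$ with $2^{-j}\leq\eps/2$. By \eqref{close}, $u_{n,j-1}$ is $2^{-j}$-unstable for $n$ large. Then \eqref{def2} gives
$$E(u_{n,j})\leq E(u_{n,j-1})+n^{-2}-\frac{2^{-3j}}{4m^2},$$
which contradicts \eqref{alltoW}.

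\hfill$\diamondsuit$

\section{Lower bounds on the index}

Let $\Omega\subset\R^p$ be two-convex, which includes the strictly convex case, and let $u:\overline\D\to\overline\Omega$ be a free boundary minimal disk. We denote by $\II$ the second fundamental form of $\partial\Omega$, positive for a ball. A dot denotes the complex bilinear extension of the scalar product.

Let $\rho$ be the signed distance to $\partial\Omega$, negative inside. For $C$ large, two-convexity implies that the Hessian of $e^{C\rho}$ has positive trace on every $2$-plane near $\partial\Omega$. So $e^{C\rho}\circ u$ is subharmonic near $\partial\D$, strictly so where $\nabla u\neq0$. By Hopf's lemma, $\n=\partial_\nu u$ is a positive multiple of the outer normal of $\partial\Omega$. In particular there is no branch point on $\partial\D$. The admissible fields are the smooth maps $X:\overline\D\to\R^p$ with $X\cdot\n=0$ on $\partial\D$, and
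\begin{equation}\label{Q}
Q_u(X)=\int_\D|\nabla X|^2-\int_{\partial\D}|\n|\,\II(X,X).
\end{equation}

Write $u_z=\varpi a$, where $\varpi$ is a polynomial whose zeros are the branch points, and $a:\overline\D\to\C^p\setminus\{0\}$ is holomorphic with $a\cdot a=0$. The tangent planes, spanned by $\re a$ and $\im a$, form a smooth bundle over $\overline\D$. So does its orthogonal complement $\mathcal N$, which has rank $p-2$ and is tangent to $\partial\Omega$ over $\partial\D$. We denote the projections on these bundles by $\top$ and $\perp$. The second variation of the area along a section $V$ of $\mathcal N$ is
$$Q^\perp(V)=\int_\D|(\nabla V)^\perp|^2-|(\nabla V)^\top|^2-\int_{\partial\D}|\n|\,\II(V,V).$$
Let $I$ be the index of $Q^\perp$, and $I_0$ its index on the sections which vanish on $\partial\D$. The first lemma follows Ejiri--Micallef \cite{EM} and Lima \cite{Lima}. We give the proof because $u$ may be branched.

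\begin{lem}\label{areaenergy}
We have $\Ind(u)=I$. Moreover the kernel of $Q_u$ has dimension at least $3$.
\end{lem}

{\it Proof of Lemma \ref{areaenergy}:}\\

For every admissible $X$,
\begin{equation}\label{EA}
Q_u(X)=Q^\perp(X^\perp)+8\int_\D\frac{|X_z\cdot a|^2}{|a|^2}.
\end{equation}
Indeed, the area density of a map $v$ is $(e^2-4|v_z\cdot v_z|^2)^{1/2}$, where $e=2|v_z|^2$ is the energy density. If $X$ vanishes near the branch points, expanding this to second order shows that the second variation of the area is $Q_u(X)$ minus the last term of \eqref{EA}. By the classical formula, it also equals $Q^\perp(X^\perp)$. The general case follows by logarithmic cut-off, since both sides are continuous on $W^{1,2}$. In particular $\Ind(u)\leq I$.

Conversely, given a section $V$ of $\mathcal N$, let $X=V+\chi a+\bar\chi\bar a$ with $\chi:\overline\D\to\C$. The condition $X_z\cdot a=0$ and the admissibility of $X$ read
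$$\chi_{\bar z}=-\frac{V_{\bar z}\cdot\bar a}{|a|^2}\ \text{ in }\D,\qquad\re\frac{\chi}{z\varpi}=0\ \text{ on }\partial\D.$$
Take a smooth solution $\chi_0$ of the first equation. Then $\chi=\chi_0+z\varpi h$ solves both if $h$ is holomorphic with $\re h=-\re(\chi_0/z\varpi)$ on $\partial\D$. Doing this for a basis of a negative subspace of $Q^\perp$, we get $\Ind(u)\geq I$.

Finally, if $\xi$ is an infinitesimal conformal automorphism of $\D$, then $X=du(\xi)$ satisfies $X^\perp=0$ and $X_z\cdot a=0$. By polarizing \eqref{EA}, we see that it lies in the kernel of $Q_u$.

\hfill$\diamondsuit$

\medskip

The next lemma is the method of \cite{Mi,MM,F00}. We record that the imaginary parts are variations with fixed boundary.

\begin{lem}\label{holo}
We have $I+I_0\geq p-3$. If $\Omega$ is strictly convex, then $I+I_0\geq p-2$.
\end{lem}

{\it Proof of Lemma \ref{holo}:}\\

Let $\mathcal V$ be the real vector space of sections $V$ of $\mathcal N\otimes\C$ such that $(V_{\bar z})^\perp=0$ in $\D$ and $\im V=0$ on $\partial\D$. In a global orthonormal frame of $\mathcal N$, this problem is a zero order perturbation of $\bar\partial$ acting on $\C^{p-2}$-valued maps with real boundary values. It has Fredholm index $p-2$ and smooth solutions \cite[Theorem C.1.10]{MS}. Hence $\dim\mathcal V\geq p-2$.

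For $V,V'\in\mathcal V$, the function $V\cdot V'$ is holomorphic and real on $\partial\D$, hence constant. If $V\cdot V=0$, then $V$ vanishes on $\partial\D$. Its extension by zero then solves a Cauchy--Riemann system on a larger disk, and $V=0$ by the Carleman similarity principle \cite[Section 2.3]{MS}. So $V\cdot V'$ is a scalar product on $\mathcal V$, and orthonormal elements of $\mathcal V$ are orthonormal at each point of $\partial\D$.

Since $\im V=0$ on $\partial\D$, Stokes' formula gives $\int_\D|V_z|^2=\int_\D|V_{\bar z}|^2$. Therefore
\begin{align*}
q(V)&:=Q^\perp(\re V)+Q^\perp(\im V)\\
&=2\int_\D\Big(|V_z^\perp|^2+|V_{\bar z}^\perp|^2-|V_z^\top|^2-|V_{\bar z}^\top|^2\Big)-\int_{\partial\D}|\n|\,\II(V,V)\\
&=4\int_\D\Big(|V_{\bar z}^\perp|^2-|V_z^\top|^2\Big)-\int_{\partial\D}|\n|\,\II(V,V)\ \leq\ -\int_{\partial\D}|\n|\,\II(V,V).
\end{align*}
If $\Omega$ is strictly convex, $q$ is negative definite. If $\Omega$ is two-convex, then $q(V)+q(V')<0$ for orthonormal $V,V'$, so that $q$ has at most one nonnegative eigenvalue.

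The map $V\mapsto(\re V,\im V)$ embeds $\mathcal V$ in the direct sum of the space of all sections and the space of sections vanishing on $\partial\D$. On this sum, $Q^\perp\oplus Q^\perp$ has index $I+I_0$. Hence $I+I_0$ is at least the index of $q$.

\hfill$\diamondsuit$

\medskip

To gain one more direction, we use translations, as Fraser--Schoen \cite{FS} do in the ball. We combine them with the orthogonality between Jacobi fields and variations with fixed boundary, on which Tran's decomposition of the index \cite{Tr} also rests.

\begin{lem}\label{trans}
If $\Omega$ is strictly convex, or two-convex with $p\geq4$, then $I\geq I_0+1$.
\end{lem}

{\it Proof of Lemma \ref{trans}:}\\

Let $\Pi$ be the orthogonal projection on $\mathcal N$, and $(e_j)$ an orthonormal basis of $\R^p$. Differentiating $\Pi^2=\Pi$ shows that $(1-\Pi)\nabla\Pi=(\nabla\Pi)\Pi$, which is the transpose of $\Pi\nabla\Pi$. These matrices have the same norm, so that
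$$\sum_jQ^\perp(\Pi e_j)=\int_\D\Big(|\Pi\nabla\Pi|^2-|(1-\Pi)\nabla\Pi|^2\Big)-\int_{\partial\D}|\n|\operatorname{tr}_{\mathcal N}\II=-\int_{\partial\D}|\n|\operatorname{tr}_{\mathcal N}\II .$$
This is negative under either assumption. So $Q^\perp(\Pi e_j)<0$ for some $j$.

Translates of a minimal surface are minimal, hence $\Pi e_j$ is a Jacobi field. It is therefore $Q^\perp$-orthogonal to the sections with compact support in $\D$ which vanish near the branch points. By density, it is $Q^\perp$-orthogonal to all sections vanishing on $\partial\D$. Adding it to a negative subspace of dimension $I_0$ made of such sections, we get a negative subspace of dimension $I_0+1$.

\hfill$\diamondsuit$

\medskip

Adding Lemmas \ref{holo} and \ref{trans} gives $2I\geq p-1$ in the strictly convex case, and $2I\geq p-2$ in the two-convex case with $p\geq4$. With Lemma \ref{areaenergy}, this proves (i) and (ii) in Theorem \ref{index}.

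\section{Optimality of the lower bound}

We now prove the last statement of Theorem \ref{index}. For $p=3,4$, a flat disk in a ball has index $p-2=\lfloor p/2\rfloor$. We thus assume that $p=2l+1$ or $p=2l+2$, with $l\geq2$. Let
$$a_j=e_{2j-1}-ie_{2j}\quad(1\leq j\leq l),\qquad b=\tfrac34e_1+\tfrac{\sqrt7}4e_{2l+1}.$$
We set $\alpha_{l-1}=\frac14$ and $\alpha_j=\kappa$ for $1\leq j\leq l-2$, where $\kappa>0$ is small, and $\beta=\frac34\alpha_1$. The polynomial
$$g(z)=\sum_{j<l}\alpha_ja_jz^j+bz^{l+1}$$
satisfies $g\cdot g=2\beta z^{l+2}+z^{2l+2}$. Hence, for every $\tau>0$,
$$f(z)=a_lz^l+\tau g(z)-\frac{\tau^2}4\big(2\beta z^2+z^{l+2}\big)\bar a_l=:\sum_{j\geq1}c_jz^j$$
satisfies $f\cdot f=0$, and $u=\re\sum_jc_jz^j/j$ is conformal and harmonic. We first fix $\kappa$ small, then $\tau$ small. On the circle $z=e^{ix}$, we write
$$\gamma(x)=u(e^{ix}),\qquad\n(x)=\partial_\nu u=\re f(e^{ix}),\qquad K=\gamma'\cdot\n'=l+O(\tau^2).$$

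\textit{STEP 1: The boundary curve is in convex position.} We claim that
\begin{equation}\label{convexpos}
G(x,y):=(\gamma(x)-\gamma(y))\cdot\n(x)>0\qquad\text{if }e^{ix}\neq e^{iy}.
\end{equation}
On the diagonal, $G=\partial_yG=0$ and $\partial_y^2G=K$. So \eqref{convexpos} holds in a neighborhood of the diagonal which does not depend on $\tau$. Next, $G=G_0+\tau^2G_2+O(\tau^4)$, where $G_0=(1-\cos l(x-y))/l\geq0$. It suffices to show that $G_2>0$ on the remaining zeros of $G_0$, that is for $y=x+2\pi j/l$ with $0<j<l$. There,
$$G_2=(h(x)-h(y))\cdot\re g(e^{ix})-(v(x)-v(y)),$$
where
$$h(x)=\sum_{j<l}\frac{\alpha_j}j\re(a_je^{ijx})+\frac{\cos(l+1)x}{l+1}\,b,\qquad v(x)=\frac\beta4\cos(l+2)x+\frac{\cos(2l+2)x}{4(l+2)}.$$

If $l=2$, then $y=x+\pi$, so that $h(y)=-h(x)$ and $v(y)=v(x)$. We get
$$G_2=2\Big(\alpha_1^2+\alpha_1\cos x\cos3x+\tfrac13\cos^23x\Big)\geq\tfrac12\alpha_1^2>0.$$

If $l\geq3$, by continuity it is enough to treat $\kappa=0$, in which case $\beta=0$. Let $A$ and $S$ be the difference and the sum of $\cos(l+1)x$ and $\cos(l+1)y$. Using $\sin(\pi j/l)\geq2/l$ and $|S|\leq2$, we find
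$$G_2=\frac{\sin^2(\pi j/l)}{8(l-1)}+\frac{(l+2)A^2+AS}{2(l+1)(l+2)}\geq\frac1{2l^2(l-1)}-\frac1{2(l+1)(l+2)^2}>0 .$$
This proves \eqref{convexpos}.

\medskip

\textit{STEP 2: Low frequencies.} For a function $w$ on the circle with Fourier coefficients $w_j$, we write $\|w\|^2=\fint|w|^2$ and $\|w\|_\pm^2=\sum_{j\neq0}|j|^{\pm1}|w_j|^2$. Let $\mathcal L$ be the space of real trigonometric polynomials $\psi=\sum_{|m|\leq l}\zeta_me^{-imx}$, of dimension $2l+1$. We claim that there are a subspace $\mathcal L_+$ of dimension $l-1$ and a constant $c>0$ such that, for $\tau$ small,
\begin{equation}\label{low}
\fint K\psi^2-\|\psi\n\|_+^2\geq c\tau^2\|\psi\|^2\qquad\text{for }\psi\in\mathcal L_+.
\end{equation}

Let $w=\psi f$, so that $w_j=\sum_m\zeta_mc_{m+j}$. Since $f\cdot f=0$, we have $K=\frac12\re(zf'\cdot\bar f)$, and therefore $\fint K\psi^2=\frac12\sum_{j\in\mathbb Z}j|w_j|^2$. Since $\psi\n=\re w$, we have $\|\psi\n\|^2_+=\frac12\sum_{j>0}j|w_j+\overline{w_{-j}}|^2$. Hence
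\begin{equation}\label{fourier}
\fint K\psi^2-\|\psi\n\|_+^2=-\sum_{j>0}j\Big(|w_{-j}|^2+\re(w_{-j}\cdot w_j)\Big).
\end{equation}
For $j>0$, only $c_1,\dots,c_{l-1}$ occur in $w_{-j}$. They are orthogonal for the Hermitian product, and $|c_j|^2=2\tau^2\alpha_j^2+O(\tau^4)$. Moreover
$$\sum_{j>0}j\,w_{-j}\cdot w_j=\sum_{m,m'}\zeta_m\zeta_{m'}\sum_{1\leq j<m}(m-j)\,c_j\cdot c_{m+m'-j}.$$
The only nonzero products $c_j\cdot c_{j'}$ with $j\leq l-1$ are $c_1\cdot c_{l+1}=\tau^2\beta$ and, if $l\geq3$, $c_2\cdot c_l=-\tau^2\beta$. So the inner sum equals $\tau^2\beta$ if $m+m'=l+2$, and vanishes otherwise. The expression \eqref{fourier} is thus $\tau^2D(\psi)+O(\tau^4)\|\psi\|^2$, where
$$D(\psi)=-\sum_{m=2}^ld_m|\zeta_m|^2-\beta\re\sum_{m=2}^l\zeta_m\zeta_{l+2-m},\qquad d_m=2\sum_{1\leq j<m}(m-j)\alpha_j^2 .$$

We check that $\beta^2>d_md_{l+2-m}$ for $2\leq m\leq l$. If $l=2$, then $\beta=\frac3{16}$ and $d_2=\frac18$. If $l\geq3$, then $\beta^2=\frac9{16}\kappa^2$, while $d_2d_l=\frac14\kappa^2+O(\kappa^4)$ and the other products are $O(\kappa^4)$.

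Let $\mathcal L_+$ be defined by $\zeta_0=\zeta_1=0$ and
$$\sqrt{d_{l+2-m}}\;\zeta_{l+2-m}=-\sqrt{d_m}\;\overline{\zeta_m}\qquad(2\leq m\leq l).$$
It has real dimension $l-1$, and on it
$$D(\psi)=\sum_{m=2}^l\Big(\frac\beta{\sqrt{d_md_{l+2-m}}}-1\Big)d_m|\zeta_m|^2$$
is positive definite. This proves \eqref{low}.

\medskip

\textit{STEP 3: High frequencies.} Let $\mathcal H$ be the space of real $L^2$ functions orthogonal to $\mathcal L$ and to $\sin(l+1)x$. For $\psi_2\in\mathcal H$, let $\tilde\psi_2$ be the conjugate function, so that $\psi_2+i\tilde\psi_2$ has only positive frequencies. The distribution $\psi_2'+l\tilde\psi_2$ is orthogonal to
$$\mathcal P_0=\operatorname{span}\{\cos jx,\ \sin jx\ (1\leq j\leq l),\ \cos(l+1)x\}.$$
The first $2l+1$ coordinates of $\n$ are linearly independent. They span a space $\mathcal P$ which has a basis equal to the above basis of $\mathcal P_0$ up to trigonometric polynomials of size $O(\tau^2)$. So there is a unique $P\psi_2\in\mathcal P_0$, linear in $\psi_2$ and of size $O(\tau^2)\|\psi_2\|$, such that $P\psi_2-\psi_2'-l\tilde\psi_2$ is orthogonal to $\mathcal P$. For $\psi=\psi_1+\psi_2\in\mathcal L\oplus\mathcal H$, we set
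$$T\psi=\psi\,\n'+\big(\psi_1'-l\tilde\psi_2+P\psi_2\big)\n,\qquad R(\psi)=\fint K\psi^2-\|T\psi\|_-^2 .$$
By the choice of $P$, the function $T\psi$ has mean zero. Since $T\psi_1=(\psi_1\n)'$, the number $R(\psi_1)$ is the left-hand side of \eqref{low}.

Identify the plane spanned by $e_{2l-1},e_{2l}$ with $\C$. The component of $T\psi$ orthogonal to this plane is $O(\tau)\|\psi\|$ in $L^2$. Its component in the plane is $T_0\psi+O(\tau^2)\|\psi\|$, where
$$T_0\psi=(\psi_1e^{ilx})'+il(\psi_2+i\tilde\psi_2)e^{ilx}.$$
Hence $R=R_0+O(\tau^2)$ as bounded quadratic forms on $\mathcal L\oplus\mathcal H$, with $R_0(\psi)=l\|\psi\|^2-\|T_0\psi\|_-^2$.

The first term of $T_0\psi$ has frequencies in $[0,2l]$, and its squared $\|\cdot\|_-$ norm is $l\|\psi_1\|^2$. The second has frequencies at least $2l+1$, and its squared norm is at most $\frac{2l^2}{2l+1}\|\psi_2\|^2$. So $\mathcal L$ lies in the kernel of $R_0$, and $R_0(\psi_2)\geq\frac l{2l+1}\|\psi_2\|^2$. Together with \eqref{low}, this gives on $\mathcal W=\mathcal L_+\oplus\mathcal H$
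$$R(\psi)\geq c\tau^2\|\psi_1\|^2-C\tau^2\|\psi_1\|\|\psi_2\|+\tfrac14\|\psi_2\|^2 .$$
We fix $\tau$ so small that this form is coercive. There is then $0<c_0<1$ such that
\begin{equation}\label{high}
\|T\psi\|_-^2\leq(1-c_0)\fint K\psi^2\qquad\text{for }\psi\in\mathcal W .
\end{equation}
The space $\mathcal W$ has codimension $l+3$ in $L^2$.

\medskip

\textit{STEP 4: Conclusion.} Let $\delta>0$. By STEP 1 and Lemma \ref{body}, there is a strictly convex domain $\Omega\subset\R^p$ whose boundary contains $\gamma$, with outer normal in the direction of $\n$, and such that
\begin{equation}\label{IIsmall}
|\n|\,\II(X,X)\leq\frac{(\n'\cdot X)^2}K+\delta|X|^2\qquad\text{for }X\perp\n .
\end{equation}
By the convex hull property, $u$ is a free boundary minimal disk in $\overline\Omega$.

Let $\mathcal X$ be the space of admissible fields $X$ such that $\psi=\n'\cdot X/K$ belongs to $\mathcal W$. If $p=2l+2$, we also require the last coordinate of $X$ to have mean zero on $\partial\D$. In both cases, $\mathcal X$ has codimension at most $\lfloor p/2\rfloor+3$.

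Let $X\in\mathcal X$. Since $X\cdot\n=0$ and $T\psi$ has mean zero,
$$\fint K\psi^2=\fint T\psi\cdot X\leq\|T\psi\|_-\|X\|_+ .$$
By \eqref{high}, it follows that $\fint K\psi^2\leq(1-c_0)\|X\|_+^2$. The mean $X_0$ of $X$ on $\partial\D$ satisfies $\n\cdot X_0=-\n\cdot(X-X_0)$. The independence of the coordinates of $\n$ then gives $\|X\|^2\leq C_0\|X\|_+^2$, with $C_0$ independent of $\delta$.

We take $\delta=c_0/(2C_0)$. Using $2\pi\|X\|_+^2\leq\int_\D|\nabla X|^2$, together with \eqref{Q} and \eqref{IIsmall}, we obtain
$$Q_u(X)\geq\frac{c_0}2\int_\D|\nabla X|^2 .$$
So $Q_u$ is positive definite on $\mathcal X$. By Lemma \ref{areaenergy}, it is nonpositive on a space of dimension $\Ind(u)+3$. Hence $\Ind(u)\leq\lfloor p/2\rfloor$, and equality holds by (i). The proof of Theorem \ref{index} is complete.

\hfill$\diamondsuit$

\section{Proof of Theorem \ref{single} and Corollary \ref{twoconvex}}

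{\it Proof of Theorem \ref{single}:}\\

We place $\overline\Omega$ in a large flat torus $N$ and take $M=\partial\Omega$. Each $v\in\A$ has a unique lift to $\R^p$ with boundary values in $\partial\Omega$, and we identify $v$ with this lift. Let $Hv$ be the harmonic extension of its boundary values. The map $H$ is continuous for $\|\cdot\|_\A$, the map $Hv$ takes its values in $\overline\Omega$, and
\begin{equation}\label{harm}
E(v)-E(Hv)=\frac12\int_\D|\nabla(v-Hv)|^2 .
\end{equation}
If $\sigma$ is a sweepout of $\overline\Omega$, then $H\sigma$ is linearly homotopic to $\sigma$ in $\overline\Omega$. Hence $H$ sends the class of $\omega$ in $N$ back to $\omega$.

Let $\sigma^n$ be given by Theorem \ref{main} in $N$. The width in $N$ is at most the width in $\overline\Omega$, and $E(H\sigma^n_t)\leq E(\sigma_t^n)$. So the two widths agree, and $H\sigma^n$ is a minimizing sequence in $\omega$.

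Let $u_n=Hv_n$, with $v_n=\sigma^n_{t_n}$, be a min-max sequence. Both $E(u_n)$ and $E(v_n)$ tend to $W$, so that $\nabla(u_n-v_n)\to0$ in $L^2$ by \eqref{harm}. Thus $v_n$ is a min-max sequence too. A subsequence bubble converges to $\theta_1,\dots,\theta_r$, with total area $W$ and total index at most $p-2$.

A flat torus contains no minimal sphere, so the $\theta_a$ are disks. They lie in $\overline\Omega$ by the convex hull property. By Theorem \ref{index},
$$r\lfloor p/2\rfloor\leq p-2<2\lfloor p/2\rfloor .$$
Since $W>0$, we get $r=1$. By (B2), $v_n\circ\phi^n_1\to\theta_1$ in $W^{1,2}$ away from a finite set. By (B3), no energy concentrates on this set, so that the convergence is strong on $\D$. Finally, $(u_n-v_n)\circ\phi_1^n$ vanishes on $\partial\D$ and its gradient tends to zero in $L^2$. Hence $u_n\circ\phi^n_1\to\theta_1$ in $W^{1,2}(\D)$.

\hfill$\diamondsuit$

\medskip

{\it Proof of Corollary \ref{twoconvex}:}\\

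We apply Theorem \ref{main} in the manifold given by Lemma \ref{extension} with $\Lambda=W$. We get $r\geq1$ free boundary minimal disks in $\overline\Omega$, of total area $W$. By Theorem \ref{index}, $r\lfloor(p-1)/2\rfloor\leq k-2$. If $p$ is odd, this gives $r(p-1)\leq2(p-2)$, so that $r=1$. If $p$ is even, it gives $r(p-2)\leq2(k-2)$, so that $r\leq2$, and $r=1$ when $k<p$.

\hfill$\diamondsuit$

\appendix

\section{Two extension lemmas}

The first lemma is a version, with a bound on the curvature, of Ghomi's extension of strictly convex submanifolds to ovaloids \cite{Gh}.

\begin{lem}\label{body}
Let $\gamma,\n:\R/2\pi\mathbb Z\to\R^p$ be smooth, with $\gamma'\cdot\n=0$ and $K=\gamma'\cdot\n'>0$, and assume \eqref{convexpos}. For every $\delta>0$, there is a strictly convex domain $\Omega$ such that $\gamma\subset\partial\Omega$, the vector $\n$ is a positive multiple of the outer normal, and \eqref{IIsmall} holds.
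\end{lem}

{\it Proof:}\\
For $\eps>0$, let
$$F(\xi)=\max_x\Big((\xi-\gamma(x))\cdot\n(x)+\eps|\xi-\gamma(x)|^2\Big).$$
The function $F-\eps|\xi|^2$ is convex, being a maximum of affine functions. By \eqref{convexpos} and $K>0$, we have $G(x,y)\geq c|e^{ix}-e^{iy}|^2$. So for $\eps$ small and $\xi=\gamma(y)$, the maximum is $0$, it is attained only at $x=y$, and it is nondegenerate. By the implicit function theorem, $F$ is smooth near $\gamma$. Along $\gamma$ we have $\nabla F=\n$ and
$$D^2F(X,X)=2\eps|X|^2+\frac{\big((\n'-2\eps\gamma')\cdot X\big)^2}{K-2\eps|\gamma'|^2}.$$
For $\eps$ small, this is at most the right-hand side of \eqref{IIsmall}.

Let $\chi$ be a cut-off function equal to $1$ near $\gamma$ and compactly supported where $F$ is smooth. Let $F_\eta$ be a mollification of $F$. Then $D^2F_\eta\geq2\eps$, and $F_\eta\to F$ in $\mathcal C^2$ on the support of $\chi$. For $\eta$ small, $\tilde F=\chi F+(1-\chi)F_\eta$ is therefore smooth with $D^2\tilde F\geq\eps$. The domain $\Omega=\{\tilde F<0\}$ is strictly convex, and along $\gamma$ the form $|\n|\,\II$ is the restriction of $D^2F$ to $\n^\perp$.

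\hfill$\diamondsuit$

\begin{lem}\label{extension}
Let $\Omega\subset\R^p$ be two-convex and $\Lambda>0$. There is a closed manifold $N$, containing a neighborhood of $\overline\Omega$ isometrically, with the following properties.
\begin{itemize}
\item There is no minimal sphere of area at most $\Lambda$ in $N$, and every minimal disk with boundary in $\partial\Omega$ and area at most $\Lambda$ lies in $\overline\Omega$.
\item $W(N,\partial\Omega,\omega)=W(\overline\Omega,\partial\Omega,\omega)$ for every class $\omega$ of sweepouts of $\overline\Omega$.
\end{itemize}
\end{lem}

{\it Proof:}\\
Near $M=\partial\Omega$, the Euclidean metric is $d\rho^2+g_\rho$, and the level sets of $\rho$ are two-convex for $|\rho|\leq2\delta$. We attach to $\overline\Omega$ the collar $M\times[0,\infty)$ with the metric $d\rho^2+e^{2a(\rho)}g_{b(\rho)}$. Here $a$ and $b\leq2\delta$ are smooth and nondecreasing, and:
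\begin{itemize}
\item $a=0$ and $b=\rho$ for $\rho\leq\delta$;
\item $a'>0$ for $\rho>\delta$;
\item $b$ is constant and $e^a=\rho$ for $\rho$ large.
\end{itemize}
The principal curvatures of the level sets are $a'+b'\kappa_j$, where the $\kappa_j$ are those of the Euclidean level set at height $b(\rho)$. So all the level sets are two-convex.

For $\rho$ large the metric is that of a cone. Fix a metric $g'$ on a copy $\Omega'$ of $\overline\Omega$ which continues this cone smoothly beyond $\rho=1$. We cut the collar at $\rho=T$ and close it with $(\Omega',T^2g')$. This defines $N$.

For $T$ large, the union of $\Omega'$ and $\{T/2\leq\rho\leq T\}$ is a fixed manifold dilated by $T$. By the monotonicity formula, a minimal sphere, or a minimal disk with boundary in $M$, has area at least $cT^2$ if it meets $\Omega'$. We take $cT^2>\Lambda$.

If such a surface avoids $\Omega'$, it lies in $\overline\Omega$. Otherwise $\rho$ would have a positive interior maximum on it. This is impossible since, for $C$ large, $e^{C\rho}$ is subharmonic along the surface in the collar, and strictly so away from the branch points. As $\R^p$ contains no minimal sphere, the first property follows.

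Consider now the map $N\to\overline\Omega$ which is the identity on $\overline\Omega$, projects the collar on $M$, and identifies $\Omega'$ with $\overline\Omega$. It does not increase areas: on the collar this follows from two-convexity, and on $\Omega'$ it holds for $T$ large. It is smooth except along $\{\rho=0\}$ and $\{\rho=T\}$, where it can be smoothed by reparametrizing the normal variable.

For every $\eps>0$, we get in this way a smooth map $N\to\overline\Omega$ which fixes $M$, multiplies areas by at most $1+\eps$, and whose restriction to $\overline\Omega$ is homotopic to the identity relative to $M$. Composing sweepouts with it gives $W(\overline\Omega,M,\omega)\leq(1+\eps)W(N,M,\omega)$. The inequality $W(N,M,\omega)\leq W(\overline\Omega,M,\omega)$ is clear.

\hfill$\diamondsuit$

\end{document}
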